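\documentclass[conference,onecolumn]{IEEEtran}
\usepackage{amssymb,amsmath,amsthm,cite}

\newcommand{\E}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\un}{\mathsf{U}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{conj}{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{The minimum entropy of a Latin function of two independent random variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X,Y$ be independent discrete random variables and let $f$ be injective in each argument. Finding the least value of $H(f(X,Y))$ given $H(X)$ and $H(Y)$ amounts to describing a three-dimensional face of the entropy region of three random variables. The answer is $\max\{H(X),H(Y)\}$ unless both entropies lie strictly between $\log k$ and $\log(k+1)$ for some integer $k$. Liu and Chen recently solved the case $k=1$ and left all $k\geq2$ open.
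This paper gives the exact answer for every sufficiently large $k$. It is the smaller of two explicit functions, one attained by a Latin square of order $2k$ and the other by a Latin square of order $k+1$. The face is thereby characterized outside a bounded set.
A sharp inequality of Mrs.\ Gerber type is also obtained for nearly uniform inputs to Latin squares of large order, even or odd.
\end{abstract}

\section{Introduction}
The entropy vector of three finite-valued random variables lists the entropies of their seven nonempty subfamilies. Let $\Gamma_3^*$ be the set of all such vectors, and let $\Gamma_3$ be the polyhedral cone defined by Shannon's inequalities. Zhang and Yeung \cite{zy} showed that $\Gamma_3^*$ is a dense but proper subset of $\Gamma_3$. Interior points of $\Gamma_3$ are entropic \cite{matus2}, so the missing points lie on its faces. Mat\'u\v{s} \cite{matus} and Chen and Yeung \cite{cy} described the entropic points of the two-dimensional faces. Inner and outer bounds for faces of higher dimension are given in \cite{tt,ts}, and a full description of $\Gamma_3^*$ is not known.

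One three-dimensional face is defined by
\begin{align}\label{face}
I(X;Y)=H(Z|X,Y)=H(X|Y,Z)=H(Y|X,Z)=0.
\end{align}
These equations say that $X$ and $Y$ are independent and that $Z=f(X,Y)$ for a function $f$ which is injective in each argument. We call such a function \emph{Latin}, since no symbol is repeated in a row or a column of its table. A point of the face is specified by its coordinates $x=H(X)$, $y=H(Y)$, $z=H(Z)$, on which Shannon's inequalities impose only $\max\{x,y\}\leq z\leq x+y$. The problem is to compute
$$F(x,y)=\inf\{H(f(X,Y)):\ X,Y\text{ independent},\ H(X)=x,\ H(Y)=y,\ f\text{ Latin}\},$$
where the alphabets are finite but otherwise arbitrary. In operational terms, $F$ is the least entropy of a broadcast from which a receiver holding $X$ recovers $Y$ and a receiver holding $Y$ recovers $X$.

When $f$ is a fixed group law, this is the subject of discrete entropy power inequalities. For the group of order two, the minimum is the function in Mrs.\ Gerber's Lemma of Wyner and Ziv \cite{wz}. Jog and Anantharam \cite{jog} computed the minimum for abelian groups whose order is a power of two, and their convexity conjecture for other groups was recently disproved \cite{rr}. For addition of integers, lower bounds were obtained by Tao \cite{tao} and by Haghighatshoar, Abbe and Telatar \cite{hat}.

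When $f$ is free, the result of \cite{matus} gives $F(x,y)=\max\{x,y\}$ unless $x$ and $y$ lie in the same interval $(\log k,\log(k+1))$. Tiwari and Thakor \cite{tt} showed that the inner bound inherited from the two-dimensional faces is not tight. The best result so far is due to Liu and Chen \cite{lc}. They proved a lower bound on $F$ for every $k$, and showed that it is attained by binary addition when $k=1$ and is never attained when $k\geq2$. They also translated the binary example to higher entropies, and observed numerically that addition modulo three can do better. They left the exact boundary for $k\geq2$ as an open problem.

Here we solve this problem for all but finitely many $k$. There turn out to be two competing optimal constructions, each a Latin square with a subsquare of about half its order. When $k\geq 4$ is even, the second one is not the table of a group. Our proof needs $k$ to be large, and we have not computed the threshold. The remaining values of $k$ are discussed in Section \ref{open}.

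Three ingredients of the proof have earlier counterparts. That a small entropy gain forces nearly uniform distributions is a theme of \cite{tao}. Splitting off the large atoms of a distribution and conditioning on the indicator of the split was used for sums in \cite{hat}. Majorization bounds for Latin functions are developed in \cite{lc}. We prove the versions that we need.

{\bf Notation:} Logarithms are natural, $h$ is the binary entropy function, and $\eps*\delta=\eps(1-\delta)+\delta(1-\eps)$. We write $[n]=\{1,\dots,n\}$, and $\un_n$ for the uniform distribution on $[n]$. The laws of $X,Y,Z$ are $p,q,r$. The values of $X$, $Y$ and $Z$ are called rows, columns and symbols, and a pair $(i,j)$ is a cell. We put
$$\ph(w\|u)=w\log\frac wu-w+u,\qquad \ph(w)=\ph(w\|1),\qquad \psi(w)=1-\ph(w)=w+w\log\frac1w .$$
The function $\psi$ is concave, and increasing on $[0,1]$. We will use the elementary bounds $\frac{(w-u)^2}{2\max\{w,u\}}\leq\ph(w\|u)\leq\frac{(w-u)^2}{u}$, and the fact that $\sum\ph(w_i)=N\ph(c)+\sum\ph(w_i\|c)$ when $w_1,\dots,w_N$ have mean $c$. For every probability vector $p$ and positive integer $N$,
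\begin{align}\label{split}
N(H(p)-\log N)=\sum_{i>N}\psi(Np_i)-\sum_{i\leq N}\ph(Np_i).
\end{align}

\section{Results}\label{results}
For integers $1\leq m<n$ and $t\in[0,1]$, let $\pi_{m,n}(t)=t\,\un_m+(1-t)\un_n$. Its entropy decreases strictly from $\log n$ to $\log m$ as $t$ increases. For $x,y\in[\log m,\log n]$ we may therefore define
$$\Phi_{m,n}(x,y)=H(\pi_{m,n}(st)),\qquad\text{where } H(\pi_{m,n}(s))=x,\quad H(\pi_{m,n}(t))=y .$$
Our main theorem expresses $F$ through two of these functions.

\begin{thm}\label{main}
There is an absolute constant $k_0$ such that for every integer $k\geq k_0$ and all $x,y\in(\log k,\log(k+1))$,
\begin{align}\label{formula}
F(x,y)=\min\big\{\Phi_{k,2k}(x,y),\ \Phi_{\lfloor (k+1)/2\rfloor,\,k+1}(x,y)\big\}.
\end{align}
The infimum defining $F$ is attained by a Latin square of order $2k$ or $k+1$.
\end{thm}

\begin{remark}
Define Mrs.\ Gerber's function by $M(h(\eps),h(\delta))=h(\eps*\delta)$ for $\eps,\delta\in[0,\frac12]$. The first term in \eqref{formula} is the translated binary example,
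$$\Phi_{k,2k}(x,y)=\log k+M(x-\log k,\,y-\log k)\leq x+y-\log k .$$
\end{remark}

\begin{remark}
Both terms are needed. Since $h(\eps)+h(\delta)-h(\eps*\delta)=O(\eps+\delta)$, the first term is $x+y-\log k-O(1/(k\log k))$. The second is $\log(k+1)-O(1/k^2)$. In our notation the bound of \cite{lc} reads $F\geq\Phi_{k,k+1}$. At $x=y=\log k+\frac1{2k}$, that bound gives $k(F-\log k)\geq0.705\ldots-o(1)$, whereas the true limit is $1$.
\end{remark}

\begin{remark}
Countable alphabets do not lower the minimum. To see this, condition $X$ and $Y$ on large finite sets and use the concavity of entropy and the continuity of \eqref{formula}.
\end{remark}

Theorem \ref{main} determines the entropic points of the face outside a bounded set.

\begin{thm}\label{facethm}
Let $\max\{x,y\}\leq z\leq x+y$, with $\max\{x,y\}\geq\log k_0$. If $x$ and $y$ lie in a common interval $(\log k,\log(k+1))$, then the point $(x,y,z)$ of the face \eqref{face} is entropic if and only if $z$ is at least the right side of \eqref{formula}. Otherwise it is always entropic.
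\end{thm}

The second term in \eqref{formula} comes from the following inequality for a single alphabet.

\begin{thm}\label{latin}
There is an absolute constant $n_0$ with the following property. Let $f$ be a Latin square of order $n\geq n_0$, and let $X,Y$ be independent and $[n]$-valued with $H(X),H(Y)\geq\log n-2/n$. Then
$$H(f(X,Y))\geq\Phi_{\lfloor n/2\rfloor,n}(H(X),H(Y)).$$
For all such $n$ and entropies, equality holds for some $f,X,Y$.
\end{thm}

\section{Proof techniques}
We state the lemmas here and deduce the theorems from them. The lemmas are proved in the appendices. Both lower bounds are proved by contradiction, and $O(\cdot)$, $o(\cdot)$ refer to a sequence of counterexamples along which $k$, or $n$, tends to infinity.

\subsection{Arbitrary Latin functions}
The first lemma supplies the extremal examples, and the second records what the Latin property says about partial sums.

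\begin{lemma}\label{construction}
If $n\geq2m$ and $x,y\in[\log m,\log n]$, there are a Latin square $f$ of order $n$ and independent $X,Y$ with $H(X)=x$, $H(Y)=y$ and $H(f(X,Y))=\Phi_{m,n}(x,y)$.
\end{lemma}

\begin{lemma}\label{major}
Let $X,Y$ be independent and let $f$ be Latin. Then $r$ is majorized by $p$ and by $q$. If $Y$ is uniform on $k$ points, then $r$ is majorized by the vector obtained from $p$ by replacing its $k$ largest entries with their mean.
\end{lemma}

Suppose now that for a sequence of $k\to\infty$ we have examples in which $x,y\in(\log k,\log(k+1))$ and $z=H(Z)$ is less than the right side of \eqref{formula}. Set
$$\alpha=k(x-\log k),\qquad\beta=k(y-\log k),\qquad\zeta=k(z-\log k).$$
Then
\begin{align}\label{range}
0<\alpha,\beta\leq\zeta<\min\{1,\alpha+\beta\}.
\end{align}
Number the rows, columns and symbols in decreasing order of probability. Where necessary, add rows and columns of probability zero, filled with new symbols. Define the \emph{weights} $w_i=kp_i$, $v_j=kq_j$ and $u_\ell=kr_\ell$. The cell $(i,j)$ has weight $w_iv_j/k$, and $u_\ell$ is the total weight of the cells containing $\ell$.

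By \eqref{range}, the output reveals at most $1/k$ nats about either input. This makes all three distributions nearly uniform on about $k$ points.

\begin{lemma}\label{flat}
The weights $w_i$ are uniformly bounded, $k+O(1)$ of them are at least $\frac12$, and
$$\sum_{w_i\geq1/2}(w_i-1)^2+\sum_{w_i<1/2}\psi(w_i)=O(1).$$
The same holds for $(v_j)$ and $(u_\ell)$. Moreover, $u_1\leq1+O(1/k)$.
\end{lemma}

An input can gain entropy beyond $\log k$ from one more atom of substantial weight, or from many light atoms. To first order, an extra substantial atom raises $\zeta$ to $1$, while the contributions of light atoms add up. Only two configurations are therefore compatible with \eqref{range}.

\begin{lemma}\label{dichotomy}
Let $\tau=(\log k)^{-1/3}$. After passing to a subsequence and possibly exchanging $X$ and $Y$, one of the following holds.
\begin{itemize}
\item[(A)] The quantities $\sum_{i\leq k}\ph(w_i)$, $\sum_{j\leq k}\ph(v_j)$ and $u_{k+1}$ are all $o(1)$.
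\item[(B)] We have $w_{k+1}\geq\tau$, $v_k\geq\tau$ and $u_{k+2}=o(1)$.
\end{itemize}
\end{lemma}

In each case we prove an inequality with no error term. In case (A), every departure from the translated binary example costs more entropy than it saves. In case (B), the leading part of the table must complete to a Latin square of order $k+1$, and Theorem \ref{latin} applies.

\begin{lemma}\label{caseA}
In case (A), $z\geq\Phi_{k,2k}(x,y)$ for all large $k$.
\end{lemma}

\begin{lemma}\label{caseB}
In case (B), $z\geq\Phi_{\lfloor(k+1)/2\rfloor,k+1}(x,y)$ for all large $k$.
\end{lemma}

Lemmas \ref{construction}--\ref{caseB} are proved in Appendix \ref{appA}.

\begin{proof}[{\bf Proof of Theorem \ref{main}}]
By Lemma \ref{construction}, both terms of \eqref{formula} are attained. If the lower bound failed for infinitely many $k$, Lemma \ref{dichotomy} would give a sequence of counterexamples in case (A) or in case (B). Lemmas \ref{caseA} and \ref{caseB} exclude both.
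\end{proof}

\subsection{The face of the entropy region}
To pass from the minimum to the whole face, we keep the quantity $x+y-z$ fixed.

\begin{proof}[{\bf Proof of Theorem \ref{facethm}}]
Put $c=x+y-z$, so that $0\leq c\leq\min\{x,y\}$. Appending a new independent variable to both $X$ and $Z$, or to both $Y$ and $Z$, preserves \eqref{face} and $c$. Hence $(x,y,z)$ is entropic as soon as there is an entropic point $(x',y',z')$ with $x'\leq x$, $y'\leq y$ and $x'+y'-z'=c$.

Suppose that $c\leq\log j\leq\max\{x,y\}$ for some integer $j$, say $\log j\leq x$. Addition modulo $j$, with $X$ uniform and $H(Y)=c$, gives the point $(\log j,c,\log j)$, as required. This is the construction of \cite{matus}.

In the remaining case, $x,y\in(\log k,\log(k+1))$ with $k\geq k_0$, and $c>\log k$. The condition on $z$ is necessary by Theorem \ref{main}. Conversely, let $z\geq\Phi_{m,n}(x,y)$ for one of the two pairs $(m,n)$ in \eqref{formula}. Move $(x',y')$ along the segment from $(x,y)$ to $(\log m,\log m)$. The quantity $x'+y'-\Phi_{m,n}(x',y')$ passes continuously from a value at least $c$ to $\log m<c$. It equals $c$ somewhere, and Lemma \ref{construction} gives the required point.
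\end{proof}

\subsection{Latin squares}
This part is independent of Lemmas \ref{flat}--\ref{caseB}. Let $m=\lfloor n/2\rfloor$, and let $I_1,I_2,I_3$ be the row, column and symbol of a uniformly random cell of the square. They are uniform and pairwise independent. Expectations and norms refer to this probability space, $\|\cdot\|$ is the $L^2$ norm, and a function with index $i$ is evaluated at $I_i$. Put
$$g_1=np-1,\qquad g_2=nq-1,\qquad g_3=nr-1=\E[g_1g_2|I_3],\qquad D_i=\E\,\ph(1+g_i).$$
Thus $D_1,D_2,D_3$ are the differences between $\log n$ and the three entropies, and $D_3\leq D_1,D_2\leq 2/n$.

For a sign $\sigma\in\{\pm1\}$ of mean $\mu$, let $e=(\sigma-\mu)/\sqrt{1-\mu^2}$ and $K_\mu(a)=\E\,\ph(1+ae)$. This function is analytic near $(\mu,a)=(0,0)$, the function $K_0$ is even, and $K_\mu(a)=a^2/2+\mu a^3/(3\sqrt{1-\mu^2})+O(a^4)$. Consequently, as $\mu,a\to0$,
\begin{align}\label{Kexp}
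K_\mu(a)=K_0(a)+(\tfrac13+o(1))\mu a^3,\qquad K_\mu'(a)=(1+o(1))a .
\end{align}
Let $\mu_*=(2m-n)/n$, which is $0$ or $-1/n$, and let
$$K=K_{\mu_*},\qquad T_*=\sqrt{\frac m{n-m}}=\sqrt{\frac{1+\mu_*}{1-\mu_*}}\geq1-|\mu_*| .$$
Define $A_i\geq0$ by $K(A_i)=D_i$. If $\sigma$ equals $+1$ exactly on $[m]$, then $n\pi_{m,n}(t)-1=(t/T_*)e$. The inequality of Theorem \ref{latin} is therefore equivalent to
\begin{align}\label{goal}
A_3\leq T_*A_1A_2 .
\end{align}
Suppose that \eqref{goal} fails along a sequence $n\to\infty$. We first show that the square is close to addition modulo two. Given functions $\sigma_1,\sigma_2,\sigma_3:[n]\to\{\pm1\}$, call a cell \emph{bad} if $\sigma_1\sigma_2\sigma_3=-1$, and put $P=\pp(\text{bad})$ and $d_i=\pp(\text{bad}|I_i)$.

\begin{lemma}\label{signs}
For $i=1,2,3$ we have $\max|g_i|=o(1)$. There are sign functions $\sigma_i$ such that $\big\|g_i/\|g_i\|-\sigma_i\big\|=o(1)$, $P=o(1)$, and $d_i\leq\frac12$ everywhere.
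\end{lemma}

From now on, $\sigma_1,\sigma_2,\sigma_3$ are these functions, possibly with two of them negated. Negating two of them does not change the set of bad cells. Their means $\mu_i$ are $o(1)$, since $\E g_i=0$. Let $e_i$ be the standardized version of $\sigma_i$, and put
$$a_i=\E[g_ie_i],\qquad T=\E[e_1e_2e_3],\qquad d_i^\circ=d_i-\E[d_i|\sigma_i].$$
Define $\omega_i>0$ by $K(\omega_i|a_i|)=K_{\mu_i}(a_i)$. The next lemma bounds the gain from letting $g_i$ take more than two values.

\begin{lemma}\label{expansion}
We have $a_3=(1+o(1))a_1a_2$ and
$$\frac{A_3}{A_1A_2}\leq\frac{\omega_3}{\omega_1\omega_2}\Big(T+(2+o(1))\sum_i\|d_i^\circ\|^2\Big).$$
\end{lemma}

That gain is large only if the bad cells are concentrated in a few rows, columns or symbols. Few cells can lie in two such exceptional lines, which is the content of the last lemma.

\begin{lemma}\label{lines}
Let $\Omega$ be an event with $\pp(\Omega)=o(1)$, let $\lambda\leq1$, and let $b_i=b_i(I_i)$ satisfy $0\leq b_i\leq\min\{\lambda,\pp(\Omega|I_i)\}$. Then $\sum_i\|b_i\|^2\leq(\lambda+o(1))\pp(\Omega)$.
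\end{lemma}

Lemmas \ref{signs}--\ref{lines} are proved in Appendix \ref{appB}.

\begin{proof}[{\bf Proof of Theorem \ref{latin}}]
The case of equality is Lemma \ref{construction}. For the inequality, we show that our supposed counterexamples satisfy \eqref{goal}. Pairwise independence gives
\begin{align}\label{Tformula}
T=\frac{1-2P-\mu_1\mu_2\mu_3}{\prod_i\sqrt{1-\mu_i^2}},
\end{align}
and, for any signs $s_i$ with $s_1s_2s_3=1$,
\begin{align}\label{pattern}
8\,\pp(\sigma_i=-s_i\text{ for all }i)=2P-\sum_is_i\mu_i+\sum_{i<j}s_is_j\mu_i\mu_j .
\end{align}
Let $\kappa$ be the maximum of $\sum_is_i\mu_i$ over these signs. Then $\kappa\geq\max_i|\mu_i|$, and \eqref{pattern} gives $2P\geq(1-o(1))\kappa$. The integers $n\mu_i$ and $n\kappa$ have the parity of $n$. So either $\kappa\geq|\mu_*|+2/n$ or $\kappa=|\mu_*|$.

Assume first that $\kappa\geq|\mu_*|+2/n$. All of $\mu_1,\mu_2,\mu_3,\mu_*$ are then $O(P)$. Hence $\omega_i=1+o(P)$ by \eqref{Kexp}, and $T=1-2P+o(P)$ by \eqref{Tformula}. Lemma \ref{lines}, with $b_i=d_i$, gives $\sum\|d_i^\circ\|^2\leq(\frac12+o(1))P$. By Lemma \ref{expansion},
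$$\frac{A_3}{A_1A_2}\leq1-(1-o(1))P .$$
For even $n$ this is less than $1=T_*$. For odd $n$ we have $P\geq(\frac32-o(1))/n$, so it is less than $1-1/n\leq T_*$.

Assume now that $\kappa=|\mu_*|$. For even $n$, all $\mu_i$ vanish. For odd $n$, all $|\mu_i|$ equal $1/n$ and $\mu_1\mu_2\mu_3<0$. After negating two of the $\sigma_i$ if necessary, we have $\mu_i=\mu_*$ for all $i$. Let $\Omega$ be the event that exactly one $\sigma_i$ equals $-1$. By \eqref{pattern}, $\pp(\Omega)=3\nu$, where $8\nu=2P+\mu_*-\mu_*^2$. Substituting in \eqref{Tformula} gives
$$T=T_*-(8+o(1))\nu .$$

On a row with $\sigma_1=1$, we have $d_1=\pp(\Omega|I_1)$, and we set $b_1=d_1/2$. On a row with $\sigma_1=-1$, the bad cells have $(\sigma_2,\sigma_3)=(1,1)$ or $(-1,-1)$, and the second kind outnumber the first by exactly $n-2m$. There we set $b_1=\pp(\Omega|I_1)$, so that $d_1=2b_1+|\mu_*|$. Define $b_2,b_3$ in the same way. Then $0\leq b_i\leq\min\{\frac14,\pp(\Omega|I_i)\}$, and $d_i-2b_i$ is a function of $\sigma_i$. By Lemma \ref{lines},
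$$\sum_i\|d_i^\circ\|^2\leq4\sum_i\|b_i\|^2\leq(3+o(1))\nu .$$
The bracket in Lemma \ref{expansion} is thus at most $T_*-(2-o(1))\nu\leq T_*$.

Finally, $\omega_i=1$ if $a_i>0$, and \eqref{Kexp} gives $\omega_i=1+(\frac23+o(1))|\mu_*a_i|$ if $a_i<0$. If $a_3<0$, then one of $a_1,a_2$ is negative, and $|a_3|=o(\min\{|a_1|,|a_2|\})$. So $\omega_3\leq\omega_1\omega_2$ in every case, and \eqref{goal} follows.
\end{proof}

\section{Open problems}\label{open}
Theorem \ref{main} and \cite{lc} leave open the finitely many intervals with $2\leq k<k_0$. For $k=1$, both terms of \eqref{formula} equal Mrs.\ Gerber's function, so the formula is correct there too. This suggests the following.

\begin{conj}
Formula \eqref{formula} holds for every $k\geq1$.
\end{conj}

For $k=2$, the conjecture says that addition modulo four or modulo three is always optimal. Our argument does not reach this case, because Lemma \ref{dichotomy} is asymptotic. It would also be interesting to know the largest range of entropies on which Theorem \ref{latin} holds for odd $n$.

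\appendices
\section{Arbitrary Latin functions}\label{appA}

\begin{proof}[{\bf Proof of Lemma \ref{construction}}]
Every Latin square of order $m$ is the upper left corner of a Latin square of order $n$ when $n\geq2m$ \cite{ryser,evans}. In such a square, the output has law $\un_m$ if both inputs have law $\un_m$, and law $\un_n$ if at least one input has law $\un_n$. By bilinearity, inputs $\pi_{m,n}(s)$ and $\pi_{m,n}(t)$ give the output $\pi_{m,n}(st)$.
\end{proof}

\begin{proof}[{\bf Proof of Lemma \ref{major}}]
Let $p$ be sorted, and fix any $j$ symbols. They occupy at most $j$ cells of each column, so their probability is at most $p_1+\dots+p_j$. The same argument applies to $q$. If $Y$ is uniform on $k$ points and $j\leq k$, the symbols occupy at most $jk$ cells in all and at most $j$ in each row. Their probability is then at most $\frac jk(p_1+\dots+p_k)$.
\end{proof}

\begin{proof}[{\bf Proof of Lemma \ref{flat}}]
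Let $U=w_X$, $V=v_Y$ and $W=u_Z$. The symbols in a row are distinct, so $\E[W/V]\leq1$. Also $\E\log(V/W)=z-y\leq1/k$. Hence
\begin{align}\label{density}
\E\Big[\frac WV-1-\log\frac WV\Big]\leq\frac1k ,
\end{align}
and the same holds with $U$ in place of $V$.

The function $\Lambda(t)=|t|-1+e^{-|t|}$ is even, convex, and of order $\min\{t^2,|t|\}$. It satisfies $\Lambda(t)\leq e^t-1-t$ and $\Lambda(s+t)\leq2\Lambda(s)+2\Lambda(t)$. So \eqref{density} gives $\E\Lambda(\log U-\log V)\leq4/k$. By independence and Jensen's inequality, $\E\Lambda(\log U-\E\log V)\leq4/k$. Since $|\E\log V|\leq1/k$, we get $\E\Lambda(\log U)=O(1/k)$, and then the same for $V$ and $W$.

This says that $\sum_iw_i\Lambda(\log w_i)=O(1)$, which gives the boundedness and the displayed estimate. If $N$ weights are at least $\frac12$, then \eqref{split} and that estimate give $\alpha=\sum_i\psi(w_i)-k=N-k+O(1)$, so $N=k+O(1)$. The other two sequences are treated in the same way. Finally, $\sum w_i^2$ and $\sum v_j^2$ are $k+O(1)$. The cells containing a given symbol lie in distinct rows and columns, so the Cauchy--Schwarz inequality gives $u_1\leq1+O(1/k)$.
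\end{proof}

\begin{proof}[{\bf Proof of Lemma \ref{dichotomy}}]
Let $N_1$ be the number of rows of weight at least $\tau$, and put $R_1=\sum_{i\leq N_1}\ph(w_i)$ and $\Psi_1=\sum_{i>N_1}\psi(w_i)$. Define $N_2,R_2,\Psi_2$ likewise for the columns. Then
\begin{align}\label{ab}
\alpha=N_1-k-R_1+\Psi_1,\qquad\beta=N_2-k-R_2+\Psi_2 .
\end{align}
By Lemma \ref{flat}, $R_1=O(1/\tau)$ and $\sum_{i\leq N_1}|w_i-1|=O(\sqrt k)$. Also, in each of the three sequences, the weights below $\sqrt\tau$ have sum $o(1)$. We claim that
\begin{align}\label{first}
\zeta\geq N_1-k+\Psi_1+\Psi_2+u_{N_1+1}-o(1).
\end{align}
Write $u_{ij}=u_{f(i,j)}$. We have $\zeta-\alpha=kI(Y;Z)=\sum_jq_j\Delta_j$, where
$$\Delta_j=\sum_iw_i\log\frac{w_i}{u_{ij}}=\sum_i\ph(w_i\|u_{ij})+(\text{weight of the symbols absent from column }j).$$
All terms on the right are nonnegative. We bound three disjoint contributions to $\sum_jq_j\Delta_j$.

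{\it Rows $i\leq N_1$ in columns $j\leq N_2$.} Call a symbol regular if $|u_\ell-1|\leq k^{-2/3}$, and tiny if $u_\ell\leq k^{-1/2}$. For a suitable constant $C$, the numbers $1+C/k-u_\ell$ with $u_\ell\geq\frac12$ are nonnegative and have sum $O(1)$. Together with Lemma \ref{flat}, this shows that only $O(k^{2/3})$ symbols are neither regular nor tiny. In each row, such symbols occupy columns of total probability $O(k^{-1/3})$.

Let $i\leq N_1$. For a tiny symbol of weight $u$, the quantity $\ph(w_i\|u)$ is at least $\tau(\frac12\log k+\log\tau-1)$, which tends to infinity and so exceeds $\ph(w_i)$. For a regular symbol,
$$\ph(w_i\|u)=\ph(w_i)+(u-1-\log u)-(w_i-1)\log u\geq\ph(w_i)-2k^{-2/3}|w_i-1| .$$
The contribution is thus at least $(1-O(k^{-1/3}))R_1-O(k^{-1/6})=R_1-o(1)$.

{\it The rest of the columns $j\leq N_2$.} In each such column, one of the first $N_1+1$ symbols does not occur in the first $N_1$ rows. Either it is absent, or it occurs in a row of weight $w<\tau$. Since $\ph(w\|u)=u-\psi(w)-w\log u\geq u-o(1)$ in the latter case, the contribution is at least $u_{N_1+1}-o(1)$.

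{\it The columns $j>N_2$.} With $V,W$ as in \eqref{density}, these contribute
$$-\alpha\,\pp(V<\tau)+k\,\E[\log(1/W);V<\tau]=\Psi_2-k\,\E[\log(W/V);V<\tau]-o(1).$$
On the event $W<\sqrt\tau$, use $\log(W/V)\leq W/V$. The symbols in a row are distinct, so $\E[W/V;W<\sqrt\tau]\leq\pp(W<\sqrt\tau)=o(1/k)$. On the event $V<\tau$, $W\geq\sqrt\tau$, the ratio $W/V$ tends to infinity uniformly. Its logarithm is then negligible compared with the integrand of \eqref{density}, and this part is also $o(1/k)$. The contribution is at least $\Psi_2-o(1)$.

Adding the three contributions and using \eqref{ab} proves \eqref{first}. We may assume that $N_1\geq N_2$. Since $\zeta<1$, \eqref{first} gives $N_1\leq k+1$. Since $\zeta<\alpha+\beta$, \eqref{ab} and \eqref{first} give
$$R_1+R_2+u_{N_1+1}\leq N_2-k+o(1),$$
so $N_2\geq k$. If $N_1=N_2=k$, this last inequality is (A). Otherwise $N_1=k+1$, and \eqref{first} with $\zeta<1$ gives $u_{k+2}=o(1)$, which is (B).
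\end{proof}

\begin{proof}[{\bf Proof of Lemma \ref{caseA}}]
Let $\eps,\delta,\gamma$ be the probabilities that $X,Y,Z$ exceed $k$. They are positive, because the entropies exceed $\log k$. By (A) and Lemmas \ref{major} and \ref{flat}, we have $\eps,\delta\leq\gamma=o(1/k)$, and $w_i,v_j=1+o(1)$ uniformly for $i,j\leq k$. Put $L=\log(1/u_{k+1})$, so that $L\to\infty$, and put $\rho=\eps*\delta$.

Call a cell \emph{odd} if exactly one of its coordinates exceeds $k$, and \emph{even} otherwise. Write $u_\ell=u_\ell^{00}+u_\ell^{11}+o_\ell$, where the three terms come from cells with $i,j\leq k$, from cells with $i,j>k$, and from odd cells. Let
$$\theta=\sum_{\ell>k}(u_\ell^{00}+u_\ell^{11}).$$

{\it Step 1: defects.} Let $d$ be the number of cells with $i,j\leq k$ and $f(i,j)>k$. Each has weight at least $1/(2k)$, so $d\leq2k\theta\leq2k^2\gamma=o(k)$. In each of the first $k$ columns, the number of odd cells with a symbol in $[k]$ is at most the number of these defects in that column. The same holds for rows. So at most $2d$ odd cells have a symbol in $[k]$.

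In particular, row $k+1$ has at least $k/2$ cells in the first $k$ columns whose symbols exceed $k$. These symbols are distinct and have weight at least $w_{k+1}/(2k)$. Since $\sum_{\ell>k}\psi(u_\ell)=O(1)$, we get $w_{k+1}=O(1/\log k)$, and likewise $v_{k+1}=O(1/\log k)$. Every odd cell therefore has weight $O(1/(k\log k))$. As $\psi$ is subadditive,
\begin{align}\label{absorbed}
\sum_{\ell\leq k}o_\ell\leq\sum_{\ell\leq k}\psi(o_\ell)=O(d/k)=O(\theta).
\end{align}

{\it Step 2: averaging the inputs.} Let $\tilde p$ be obtained from $p$ by averaging the first $k$ entries and, separately, the next $k$. Let $\bar w$ be the mean of $w_{k+1},\dots,w_{2k}$, and put
$$s_0=\sum_{i\leq k}\ph(w_i\|1-\eps),\qquad s_1=\sum_{k<i\leq2k}\ph(w_i\|\bar w),\qquad s=s_0+s_1 .$$
Write the entropy of $\tilde p$ conditioned on $\{i>k\}$ as $\log k+\xi_1$. The atoms of this conditional law are at most $1/k$, so $\xi_1\geq0$. We have
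\begin{align}\label{tilde}
\tilde\alpha:=\alpha+s=k(H(\tilde p)-\log k)=k(h(\eps)+\eps\xi_1).
\end{align}
By (A), $s_0=o(1)$. Also $s_1\leq k\eps\log k$, so $\tilde\alpha\leq\log k$. Define $t_0,t_1,t,\xi_2,\tilde\beta$ in the same way from $q$.

{\it Step 3: the symbols $\ell>k$.} Given $Y\leq k$, the law of $Y$ is a mixture in which $\un_k$ has coefficient $v_k/(1-\delta)=1-O(\sqrt{t_0})$. Given $X>k$, the entropy of $X$ is $\log k+\xi_1-s_1/(k\eps)$. Apply Lemma \ref{major} to each component of the mixture. Since entropy is concave and Schur-concave,
$$H(Z|X>k,Y\leq k)\geq\log k+\xi_1-O\Big(\frac{s_1\sqrt{t_0}}{k\eps}\Big).$$
There is a symmetric bound for the other odd cells. The odd cells have probability $\rho$, so
$$\sum_\ell\psi(o_\ell)=k\big[\rho-\rho\log\rho+\rho\,(H(Z|\text{the cell is odd})-\log k)\big].$$
For $\ell>k$ we have $\psi(u_\ell)\geq\psi(o_\ell)+L(u_\ell-o_\ell)$, because $\psi'(u)=\log(1/u)$. Combining these facts with \eqref{absorbed} and the concavity of entropy gives
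\begin{align}\label{tail}
\sum_{\ell>k}\psi(u_\ell)\geq k\big[\rho-\rho\log\rho+(1-\delta)\eps\xi_1+(1-\eps)\delta\xi_2\big]+(L-O(1))\theta-O(s\sqrt{t_0}+t\sqrt{s_0}).
\end{align}

{\it Step 4: the symbols $\ell\leq k$.} The even cells have total weight $k(1-\rho)$, so $\sum_{\ell\leq k}(u_\ell-1+\rho)=O(\theta)$ by \eqref{absorbed}. Expanding $\ph$ around $1-\rho=(1-\eps)(1-\delta)+\eps\delta$, and using \eqref{absorbed} again,
$$\sum_{\ell\leq k}\ph(u_\ell)\leq k\ph(1-\rho)+O(\theta+\Sigma_0+\Sigma_1),$$
where $\Sigma_0=\sum_{\ell\leq k}(u_\ell^{00}-(1-\eps)(1-\delta))^2$ and $\Sigma_1=\sum_{\ell\leq k}(u_\ell^{11}-\eps\delta)^2$.

A symbol $\ell\leq k$ occupies $k-d_\ell$ cells of $[k]^2$, where $\sum d_\ell=d$. Complete these cells to the graph of a permutation of $[k]$. By the Cauchy--Schwarz inequality, that graph has weight $(1-\eps)(1-\delta)+O(\sqrt{s_0t_0}/k)$. The added cells have weight $O(d_\ell/k)$. As $d_\ell\leq k$, we get $\Sigma_0=O(s_0t_0/k+d/k)=O(s\sqrt{t_0}+\theta)$.

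For $j>k$ and $\ell\leq k$, let $w_\ell^{(j)}=w_i$ if $f(i,j)=\ell$ for some $i>k$, and let $w^{(j)}_\ell=0$ otherwise. Then $u_\ell^{11}=\sum_{j>k}q_jw_\ell^{(j)}$. Put $\theta_j=k\eps-\sum_{\ell\leq k}w_\ell^{(j)}$, so that $\sum_{j>k}q_j\theta_j\leq\theta$. Let $w_1^*\geq\dots\geq w_k^*$ be the numbers $w_\ell^{(j)}$ in sorted order. Then $w_i^*\leq w_{k+i}$ and $\bar w\leq\eps$, and
$$w_i^*-\eps=(w_{k+i}-\bar w)-\big[(w_{k+i}-w_i^*)+(\eps-\bar w)\big].$$
The brackets are nonnegative and bounded, and their sum is $\theta_j$. Hence $\sum_{\ell\leq k}(w_\ell^{(j)}-\eps)^2=O(s_1+\theta_j)$. By the Cauchy--Schwarz inequality in $j$, $\Sigma_1=O(\delta^2s_1+\theta)$. By symmetry, also $\Sigma_1=O(\eps^2t_1+\theta)$. Using the first bound if $\delta\leq\eps$ and the second otherwise, we obtain $\Sigma_1=O(\eps^2s+\delta^2t+\theta)$.

Now subtract the resulting bound from \eqref{tail} and use \eqref{split}. The coefficient $L-O(1)$ of $\theta$ is positive for large $k$, and $\rho-\rho\log\rho-\ph(1-\rho)=h(\rho)$. Therefore
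\begin{align}\label{almost}
\zeta\geq k\big[h(\rho)+(1-\delta)\eps\xi_1+(1-\eps)\delta\xi_2\big]-O(\mathcal E),\qquad\mathcal E=s(\sqrt{t_0}+\eps^2)+t(\sqrt{s_0}+\delta^2).
\end{align}

{\it Step 5: comparison with $M$.} For $a,b\in(0,\frac12)$,
\begin{align}\label{slope}
\partial_1M(h(a),h(b))=(1-2b)\frac{h'(a*b)}{h'(a)}\leq1-2b ,
\end{align}
and symmetrically for $\partial_2M$. Start at $(h(\eps),h(\delta))$ and increase the two arguments in turn. By \eqref{tilde} and \eqref{slope}, the bracket in \eqref{almost} is at least $M(\tilde\alpha/k,\tilde\beta/k)$.

We also need a lower bound on the slope. Suppose that $h(a)=\xi/k$ and that $h(a),h(b)\leq(\log k)/k$. From $a\leq h(a)\leq2\sqrt a$ we get $h'(a*b)\geq\frac12\log k$ and $h'(a)\leq2\log(2k/\xi)$. So the derivative in \eqref{slope} is at least an absolute constant times $\lambda(\xi):=\min\{1,\xi\}^{1/4}$. Integrate over the upper halves of $[\alpha,\tilde\alpha]$ and $[\beta,\tilde\beta]$. For an absolute constant $c>0$, this gives
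\begin{align}\label{gain}
kM(\tilde\alpha/k,\tilde\beta/k)\geq kM(\alpha/k,\beta/k)+c\,\mathcal G,\qquad\mathcal G=s\lambda(\tilde\alpha)+t\lambda(\tilde\beta).
\end{align}

It remains to check that $\mathcal E=o(\mathcal G)$. Since $\tilde\alpha\geq\eps$, we have $\eps^2=o(\lambda(\tilde\alpha))$. If $t_0\leq\tilde\alpha$, then $s\sqrt{t_0}\leq t_0^{1/4}s\lambda(\tilde\alpha)$. If $t_0>\tilde\alpha$, then $s\leq t_0\leq t\leq\tilde\beta$, and $s\sqrt{t_0}\leq t_0^{3/2}\leq t_0^{1/4}t\lambda(\tilde\beta)$. As $t_0=o(1)$, both bounds are $o(\mathcal G)$. The other two terms of $\mathcal E$ are symmetric. Thus \eqref{almost} and \eqref{gain} give $\zeta\geq kM(\alpha/k,\beta/k)$, which is the assertion.
\end{proof}

\begin{proof}[{\bf Proof of Lemma \ref{caseB}}]
Let $n=k+1$ and $m=\lfloor n/2\rfloor$. In this proof the weights are $w_i=np_i$, $v_j=nq_j$, $u_\ell=nr_\ell$, and a cell has weight $w_iv_j/n$. By Lemma \ref{flat}, the sums $\sum_{i\leq n}(w_i-1)^2$ and $\sum_{j\leq n}(v_j-1)^2$ are $O(1)$, and $u_1\leq1+O(1/n)$. Let $\eps,\delta,\gamma$ be the probabilities that $X,Y,Z$ exceed $n$. Put $\Psi=\sum_{\ell>n}\psi(u_\ell)$ and $R=\sum_{\ell\leq n}\ph(u_\ell)$, so that
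\begin{align}\label{PsiR}
n(z-\log n)=\Psi-R<0 .
\end{align}
Since $u_{n+1}=o(1)$, we have $\Psi=O(1)$ and $n\gamma=o(\Psi)$.

By Lemma \ref{major}, every tail sum of $r$ is at least the corresponding tail sum of $p$ or $q$. In particular $\eps,\delta\leq\gamma$. Domination of all tail sums is weak supermajorization, and it implies the same domination for sums of an increasing concave function \cite{moa}. The weights with index above $n$ lie in $[0,1]$, so
\begin{align}\label{dust}
\sum_{i>n}\psi(w_i)\leq\Psi,\qquad\sum_{j>n}\psi(v_j)\leq\Psi .
\end{align}

{\it Step 1: there are no defects.} Let $d$ be the number of cells in $[n]\times[k]$ whose symbol exceeds $n$. At most $4n^2\gamma=o(n\Psi)$ of them have $w_i,v_j\geq\frac12$. The others lie in $O(1)$ rows and columns. Within one row or column they have distinct symbols, each of weight at least $\tau^2/n$ by (B). Each of these symbols contributes at least $\tau^2(\log n)/n$ to $\Psi$. Since $\tau^2\log n\to\infty$, we conclude that $d=o(n\Psi)$.

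A symbol $\ell\leq n$ occupies $k-d_\ell$ cells of $[n]\times[k]$, where $\sum d_\ell=d$. Complete these cells to the graph of a permutation of $[n]$. By the Cauchy--Schwarz inequality, that graph has weight $1-\eps-\delta+O(1/n)=1+O(1/n)$. Together with the upper bound on $u_1$, this gives $|u_\ell-1|=O((d_\ell+1)/n)$. Hence
$$R=O(1/n+d/n)=O(1/n)+o(\Psi).$$
By \eqref{PsiR}, $\Psi=O(1/n)$. So $d=o(1)$, which means that $d=0$ for large $n$. It also follows that $u_\ell=1+O(1/n)$ for all $\ell\leq n$.

{\it Step 2: reduction to a Latin square.} The block $[n]\times[k]$ is now a Latin rectangle on the symbols $[n]$. Writing the missing symbol of each row in column $n$ completes it to a Latin square $f^\circ$. For $i\leq n$, the symbol $f(i,n)$ either equals $f^\circ(i,n)$ or exceeds $n$.

Let $p^\circ,q^\circ$ be $p,q$ conditioned on $[n]$, and let $r^\circ$ be the law of the output of $f^\circ$ on these inputs. We have $f(X,Y)=f^\circ(X,Y)$ whenever $X,Y,Z\leq n$, so $\sum_\ell|r_\ell-r_\ell^\circ|=O(\gamma)$. Write $D(\cdot)=\log n-H(\cdot)$. By the convexity of $\ph$, and because $\ph'(u_\ell)=O(1)$ for $\ell\leq n$,
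\begin{align}\label{Rbound}
R\leq nD(r^\circ)+O(n\gamma)=nD(r^\circ)+o(\Psi).
\end{align}
By \eqref{split} and \eqref{dust}, $n(1-\eps)D(p^\circ)\leq\sum_{i\leq n}\ph(w_i)\leq n(\log n-x)+\Psi$. Since $\eps=o(\Psi/n)$, this yields
\begin{align}\label{Dbound}
D(p^\circ)\leq\log n-x+2\Psi/n\leq2/n ,
\end{align}
and similarly for $q^\circ$.

Put $J(t)=D(\pi_{m,n}(t))$ and define $G$ by $G(J(s),J(t))=J(st)$. On $[0,\frac12]$, the second derivative of $J$ lies between two positive absolute constants, and $J(0)=J'(0)=0$. So the partial derivative $tJ'(st)/J'(s)$ of $G$ is nonnegative and $O(J(t))$, and likewise for the other one. Both are thus $O(1/n)$ on $[0,2/n]^2$. Theorem \ref{latin} and \eqref{Dbound} now give
$$D(r^\circ)\leq G(D(p^\circ),D(q^\circ))\leq\log n-\Phi_{m,n}(x,y)+O(\Psi/n^2).$$
With \eqref{PsiR} and \eqref{Rbound}, we obtain $n(z-\Phi_{m,n}(x,y))\geq(1-o(1))\Psi\geq0$.
\end{proof}

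\section{Latin squares}\label{appB}

\begin{proof}[{\bf Proof of Lemma \ref{signs}}]
If $D_1$ or $D_2$ vanishes, then $g_3=0$ and \eqref{goal} holds, so both are positive. For $i=1,2$ we have $\ph(1+g_i)\leq nD_i\leq2$ pointwise. So $g_i$ is bounded, and $\|g_i\|^2$ is of the order of $D_i$. By the Cauchy--Schwarz inequality, $\|g_3\|_\infty\leq\|g_1\|\|g_2\|=O(1/n)$, and hence $\|g_3\|^2=(2+o(1))D_3$. Since $A_i^2=(2+o(1))D_i$, the failure of \eqref{goal} gives
\begin{align}\label{near}
\|g_3\|\geq(2-o(1))\sqrt{D_1D_2}.
\end{align}
In particular, $\|g_3\|_\infty=O(\|g_3\|)$.

For $i=1,2$, let $g_i'=g_i\ind\{|g_i|\leq n^{-1/4}\}$ and $g_i''=g_i-g_i'$. Then
$$\|g_i'\|^2=(2+o(1))\,\E\,\ph(1+g_i')\leq(2+o(1))D_i,\qquad\|g_i''\|_1\leq n^{1/4}\|g_i\|^2=o(\sqrt{D_i}).$$
Given $I_1$, each of $I_2$ and $I_3$ is uniform, so
$$|\E[g_2g_3|I_1]|\leq\|g_2'\|\|g_3\|+\|g_2''\|_1\|g_3\|_\infty\leq(1+o(1))\sqrt{2D_2}\,\|g_3\| .$$
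As $\|g_3\|^2=\E[g_1g_2g_3]$, this and \eqref{near} give $\|g_1\|_1\geq(1-o(1))\sqrt{2D_1}$. The same lower bound then holds for $\|g_1'\|_1$, and so for $\|g_1'\|$. Thus $\E\,\ph(1+g_1'')=o(D_1)$, and $\|g_1''\|^2=o(D_1)=o(1/n)$. It follows that
$$\max|g_1|=o(1),\qquad\|g_1\|^2=(2+o(1))D_1,\qquad\|g_1\|_1=(1-o(1))\|g_1\| .$$
The same holds for $g_2$.

Let $\hat g_i=g_i/\|g_i\|$, and let $\sgn0=1$. The last relation says that $\|\hat g_i-\sgn g_i\|=o(1)$ for $i=1,2$. By \eqref{near}, $\E[\hat g_1\hat g_2\hat g_3]\geq1-o(1)$, and $\hat g_1\hat g_2$ has norm one. So $\hat g_3$ is within $o(1)$ of $\sgn g_1\sgn g_2$ in $L^2$. It is at least as close to $\sgn g_3$. The functions $\sgn g_i$ therefore have all the required properties, except possibly $d_i\leq\frac12$.

Among the triples in which each $\sigma_i$ differs from $\sgn g_i$ on a fraction $\eta_i\leq\frac1{10}$ of the points, choose one that minimizes $P$. A cell at which exactly one sign has changed is bad for the old triple or for the new one. Such cells have probability at least $\sum\eta_i-2\sum_{i<j}\eta_i\eta_j\geq\frac45\sum\eta_i$. Hence $\eta_i=o(1)$, and any single sign can be flipped without leaving the allowed set. A flip replaces the corresponding value of $d_i$ by $1-d_i$, so minimality gives $d_i\leq\frac12$.
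\end{proof}

\begin{proof}[{\bf Proof of Lemma \ref{expansion}}]
Write $g_i=a_i(e_i+\rho_i)$, where $\rho_i$ is orthogonal to every function of $\sigma_i$. By Lemma \ref{signs}, $V_i:=\|\rho_i\|^2=o(1)$ and $a_i=o(1)$. Let $V=V_1+V_2+V_3$. The identity $\|g_3\|^2=\E[g_1g_2g_3]$ becomes
\begin{align}\label{Q}
a_3(1+V_3)=a_1a_2Q,\qquad Q=\E\prod_i(e_i+\rho_i).
\end{align}
We expand $Q$, using pairwise independence and $\sigma_1\sigma_2\sigma_3=1-2\cdot\ind_{\rm bad}$. The terms of degree one, two and three in the $\rho_i$ satisfy
\begin{align*}
|\E[\rho_1e_2e_3]|&=(1+o(1))|\E[\rho_1\sigma_2\sigma_3]|=(2+o(1))|\E[\rho_1\sigma_1d_1^\circ]|\leq(2+o(1))\sqrt{V_1}\,\|d_1^\circ\|,\\
|\E[\rho_1\rho_2e_3]|&=(2+o(1))|\E[\rho_1\rho_2\sigma_1\sigma_2\ind_{\rm bad}]|\leq(2+o(1))\sqrt{V_1V_2P}=o(V),\\
|\E[\rho_1\rho_2\rho_3]|&\leq\sqrt{V_1V_2V_3}=o(V),
\end{align*}
together with the symmetric bounds. By \eqref{Tformula}, $T=1+o(1)$. Hence $Q=1+o(1)$, which gives the first assertion, and
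\begin{align}\label{Qbound}
Q\leq T+(2+o(1))\sum_i\sqrt{V_i}\,\|d_i^\circ\|+o(V).
\end{align}

Next, $\ph''=1+o(1)$ between the values of $1+g_i$ and $1+a_ie_i$, and $\ph'(1+a_ie_i)$ is orthogonal to $\rho_i$. Taylor's formula gives $D_i=K_{\mu_i}(a_i)+(\frac12+o(1))a_i^2V_i$. By \eqref{Kexp}, $\omega_i=1+o(1)$ and
$$A_i=\omega_i|a_i|\big(1+(\tfrac12+o(1))V_i\big).$$
With \eqref{Q}, this yields
$$\frac{A_3}{A_1A_2}=\frac{\omega_3}{\omega_1\omega_2}\big(Q-\tfrac12V+o(V)\big).$$
Insert \eqref{Qbound}, and maximize over each $\sqrt{V_i}$ using $2\xi\eta-\frac12\xi^2\leq2\eta^2$.
\end{proof}

\begin{proof}[{\bf Proof of Lemma \ref{lines}}]
Let $\eta=\pp(\Omega)$, which we may take to be positive. We have $\sum\|b_i\|^2\leq\E[(b_1+b_2+b_3)\ind_\Omega]$ and $\E b_i\leq\eta$. By Markov's inequality and pairwise independence, the probability that two of the $b_i$ exceed $\eta^{1/3}$ is at most $3\eta^{4/3}$. Outside that event, $b_1+b_2+b_3\leq\lambda+2\eta^{1/3}$. So $\sum\|b_i\|^2\leq(\lambda+11\eta^{1/3})\eta$.
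\end{proof}

\end{document}
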